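\documentclass[twocolumn,prl]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\sech}{\operatorname{sech}}
\begin{document}

\title{Do the Symmetries of 2D Spin Glasses Permit SLE Domain Walls?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations have suggested that zero-temperature domain walls in the two-dimensional Ising spin glass converge to a dipolar Schramm-Loewner evolution $\SLE_\kappa$ with $\kappa\approx2.3$. We prove that they do not. A wall with floating ends has the same statistics when traced from either end. Dipolar $\SLE_\kappa$ has different local exponents at its two ends unless $\kappa=2$, so every other value is excluded. For a wall with pinned ends, gauge invariance gives an inequality for passage probabilities that chordal $\SLE_\kappa$ violates for every $\kappa<4$. No value of $\kappa$ describes both walls, and the value that matches the measured fractal dimension describes neither.
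\end{abstract}

\maketitle

The low-temperature behavior of a disordered magnet is governed by the interfaces that appear when its boundary conditions (BCs) are changed. In the two-dimensional Ising spin glass, these domain walls are fractal curves produced by a global optimization. They can be computed exactly in very large samples, and for Gaussian couplings their dimension has been measured to be $d_f=1.27319(9)$ \cite{KW}. There is no accepted theory of their continuum limit.

For many critical systems without disorder such a theory exists. A random curve that is conformally invariant and has the domain Markov property (DMP) is a Schramm-Loewner evolution $\SLE_\kappa$ \cite{schramm}, whose dimension is $1+\kappa/8$ for $\kappa\le8$ \cite{beffara}. The chordal version joins two given boundary points. The dipolar version starts at a given point and chooses its own endpoint on a boundary arc \cite{BBH}.

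Whether spin glass walls belong to this family has been studied numerically. Amoruso, Hartmann, Hastings and Moore reported evidence for conformal invariance and for $\kappa\approx2.1$ \cite{amoruso}. Bernard, Le Doussal and Middleton tested the hypothesis in detail \cite{BLM}. They found that walls with floating ends agree with dipolar $\SLE_\kappa$ at $\kappa=2.32\pm0.08$, and took this as support for both conformal invariance and the DMP. Walls with a constrained end failed their tests. Later work examined bimodal couplings \cite{RGR} and refined the exponents \cite{KW}. We know of no earlier proof for or against the SLE description.

Here we show that exact symmetries of the lattice model rule out the description proposed in Ref.~\cite{BLM}. We first treat the floating wall and exclude dipolar $\SLE_\kappa$ for all $\kappa\ne2$. We then treat the wall with two pinned ends and exclude chordal $\SLE_\kappa$ for all $\kappa<4$. Neither proof assumes a scaling picture or uses numerical input. A comparison with the loop-erased random walk (LERW) shows that both constraints can be saturated.

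We use the Edwards-Anderson Hamiltonian ${\cal H}=-\sum_{\langle ij\rangle}J_{ij}s_is_j$ on finite pieces of the triangular lattice. The $J_{ij}$ are independent, with any continuous symmetric distribution, for example a Gaussian. The ground state is then almost surely unique, up to a global flip when no spin is fixed. All probabilities for lattice walls refer to the disorder.

The floating wall (F-PA in Ref.~\cite{BLM}) lives on a cylinder of $L$ periodic rows of $W$ spins, with free lower and upper boundaries. Regard the two open ends as vertices of the dual graph. Antiperiodic BCs are imposed by reversing the couplings along a seam, which is a dual path joining these two vertices. The wall is the set of bonds satisfied in exactly one of the periodic and antiperiodic ground states. Moving the seam is a gauge transformation and leaves this set unchanged.

The set has odd degree at the two ends of the cylinder and even degree at every plaquette. It contains no closed dual loop, because flipping the spins on one side of such a loop would change the two ground state energies by opposite amounts. It is therefore a simple path from bottom to top. We draw it between the midpoints of the two boundary bonds that it crosses, unroll the cylinder, rescale the height to $\pi$, and move the starting point to $0$. This gives a curve $\gamma$ in the strip $0\le{\rm Im}\,z\le\pi$, from $0$ to a random point $b+i\pi$. By translation invariance, $\gamma$ has the law of a wall conditioned to start at a given bond.

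Let $R\gamma$ be the curve obtained by applying $z\mapsto\bar z+i\pi-b$ to $\gamma$ and tracing the result backwards. It runs from $0$ to $-b+i\pi$. Reflection in the midline of the cylinder, followed for even $L$ by a shift of half a lattice spacing, preserves the lattice and the law of the couplings. Hence, for all $L$ and $W$,
\begin{equation}
R\gamma\ \stackrel{\rm law}{=}\ \gamma .
\label{rev}
\end{equation}
By a scaling limit we mean a limit in law along any sequence of sizes, for the uniform distance between curves up to reparametrization. Since $R$ is continuous, every scaling limit satisfies Eq.~(\ref{rev}).

Dipolar $\SLE_\kappa$ in this strip is defined by \cite{BBH}
\begin{equation}
\partial_tg_t(z)=\coth\frac{g_t(z)-\xi_t}{2},\qquad g_0(z)=z,
\label{loewner}
\end{equation}
where $\xi_t=\sqrt\kappa B_t$ and $B$ is a standard Brownian motion. For every $\kappa>0$ it generates a continuous curve from $0$ that meets the upper boundary only at its endpoint, reached as $t\to\infty$ \cite{BBH,cont}. Our first result is the following.

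\smallskip
\noindent(I) {\em For every $\kappa\neq2$ there is a set of curves that has probability $1$ for dipolar $\SLE_\kappa$ and probability at most $1/2$ for any scaling limit of the floating wall. In particular, the wall does not converge to dipolar $\SLE_\kappa$, whatever the aspect ratio.}
\smallskip

It is known that time reversal generally changes an SLE with extra marked points \cite{zhan,reversal}, and that $\kappa=2$ is special when dipolar SLE is conditioned on its endpoint \cite{BBK}. We prove (I) by computing directly a quantity that distinguishes the two ends of a single sample.

For a boundary point $z$, let $q(z)$ be the probability that a Brownian excursion in the strip from $z$ to $+\infty$ avoids $\gamma$. The decay of $q$ near an end of $\gamma$ measures how narrow the gap between the curve and the boundary is. We will show that for dipolar $\SLE_\kappa$, as $\epsilon\downarrow0$,
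\begin{align}
\frac{\log q(\epsilon)}{\log\epsilon}&\to\alpha=
\begin{cases}4/(4-\kappa),&\kappa<4,\\ \infty,&\kappa\ge4,\end{cases}
\label{alpha}\\
\frac{\log q(b+\epsilon+i\pi)}{\log\epsilon}&\to\beta=1+\frac\kappa2 .
\label{beta}
\end{align}
The first limit holds in probability and the second almost surely. When $q=0$ the ratio is read as $+\infty$.

We start from an exact formula. In the upper half-plane, an excursion from a real point $x$ to $\infty$ avoids a bounded hull not containing $x$ with probability $G'(x)$. Here $G$ maps the complement of the hull conformally onto the half-plane, with $G(\zeta)\sim\zeta$ at infinity \cite{virag}. Take $\zeta=e^z$ and $G=e^{g_t(z)-t}$. The probability of avoiding the part of $\gamma$ drawn by time $t$ is then $g_t'(z)e^{g_t(z)-z-t}$. By Eq.~(\ref{loewner}), the logarithm of this expression has time derivative $-2/(e^{g_t(z)-\xi_t}-1)^2$. Letting $t\to\infty$ gives
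\begin{align}
-\log q(x)&=\int_0^\infty\frac{2\,dt}{(e^{U_t}-1)^2},\quad x>0,
\label{qU}\\
-\log q(x+i\pi)&=\int_0^\infty F(V_t)\,dt,\quad x\ne b,
\label{qV}
\end{align}
where $F(v)=2/(e^v+1)^2$, $U_0=V_0=x$, and
\[
dU=\coth\tfrac U2\,dt-d\xi,\qquad dV=\tanh\tfrac V2\,dt-d\xi .
\]
If $U$ hits $0$, then $q(x)=0$.

To prove Eq.~(\ref{alpha}), fix $\delta\in(0,1)$ and start $U$ at $\epsilon<\delta$. In the clock $ds=dt/U^2$, It\^o's formula shows that $\log U$ is a Brownian motion of variance $\kappa$ per unit time with drift $U\coth(U/2)-\kappa/2$. While $U\le\delta$, this drift lies between $c=2-\kappa/2$ and $c+\delta$. Let $S$ be the reading of the clock when $U$ first reaches $\delta$, with $S=\infty$ if it never does. Since $U\le e^U-1\le Ue^U$, this first stage contributes between $2e^{-2\delta}S$ and $2S$ to Eq.~(\ref{qU}).

For $\kappa<4$ we have $c>0$. Comparison with Brownian motions of constant drift gives
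\[
\frac1{c+\delta}-o(1)\le\frac S{|\log\epsilon|}\le\frac1c+o(1)
\]
with probability tending to $1$. By the strong Markov property, the rest of the integral has a law that does not depend on $\epsilon$. It is finite, because $U$ never hits $0$ and $U_t\ge t-\xi_t$. Letting $\delta\to0$ gives $\alpha=2/c=4/(4-\kappa)$. For $\kappa\ge4$ the drift is at most $\delta$, so the same comparison gives $S/|\log\epsilon|\ge1/\delta-o(1)$. Hence $\alpha=\infty$.

To prove Eq.~(\ref{beta}), we first condition on the endpoint, as in Refs.~\cite{zhan,BBK}. Let $\psi(v)$ be the probability density proportional to $\cosh^{-4/\kappa}(v/2)$, and let $\Psi$ be its distribution function. Since $\frac\kappa2\Psi''+\tanh(v/2)\Psi'=0$, the process $\Psi(V_t)$ is a bounded martingale. Thus $V_t$ tends to $+\infty$ or to $-\infty$, at linear speed, and $\Psi(V_t)$ is the probability of the first outcome given the past. By Eq.~(\ref{qV}), that outcome occurs exactly when $q(x+i\pi)>0$, which means $b<x$.

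Differentiating in $x$, we find that the density of $b$ at $x$, given the past, is $M_t=\psi(V_t)\,\partial_xV_t$. At $t=0$ this is the known hitting law \cite{BBH}. Conditioning on $b=x$ reweights the law of $\xi$ on $[0,t]$ by $M_t/M_0$, and It\^o's formula gives $dM/M=(2/\kappa)\tanh(V/2)\,d\xi$. By Girsanov's theorem, the conditioning adds the drift $2\tanh(V/2)$ to $\xi$. Write $Z$ for the solution $V$ started at $b$ itself. Given $b$, it obeys
\begin{equation}
dZ=-\tanh\tfrac Z2\,dt-\sqrt\kappa\,d\tilde B,
\label{Z}
\end{equation}
with $\tilde B$ a standard Brownian motion.

This diffusion is ergodic, with stationary density $\psi$. Time averages of bounded functions of $Z$ therefore converge almost surely to their $\psi$-averages $\langle\cdot\rangle$. As $\langle\tanh(Z/2)\rangle=0$, Eq.~(\ref{Z}) also gives $Z_t/t\to0$. Integrating the derivative of $\psi(v)\tanh(v/2)$ over the line gives $\langle\sech^2(Z/2)\rangle=4/(4+\kappa)$. Using $F(v)=\frac12[1-\tanh(v/2)]^2$, we obtain
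\begin{equation}
\big\langle\tfrac12\sech^2\tfrac Z2\big\rangle=r,\quad\ 
\langle F(Z)\rangle=1-r,\quad\ r=\frac2{4+\kappa}.
\label{averages}
\end{equation}

Now start $V$ at $b+\epsilon$ and put $D=V-Z$. The noise cancels in this difference:
\[
D_0=\epsilon,\qquad \dot D=\tanh\frac{Z+D}2-\tanh\frac Z2>0 .
\]
Fix $\delta>0$ and let $T$ be the time at which $D$ reaches $\delta$. The logarithmic derivatives of $\sech^2(v/2)$ and $F(v)$ are at most $1$ and $2$ in absolute value. For $t\le T$, it follows that $\dot D/D$ is within a factor $e^\delta$ of $\frac12\sech^2(Z/2)$, and that $F(V)$ is within a factor $e^{2\delta}$ of $F(Z)$. Thus $T$ is finite and diverges as $\epsilon\to0$. By Eq.~(\ref{averages}), all limit points of the two ratios
\begin{equation}
\frac{|\log\epsilon|}{rT},\qquad\frac1{(1-r)T}\int_0^TF(V_t)\,dt
\label{ratios}
\end{equation}
lie in $[e^{-2\delta},e^{2\delta}]$.

It remains to show that later times contribute only $o(T)$ to Eq.~(\ref{qV}). For $t\ge T$ we have $\dot D\ge h(Z)$, where $h(v)=\tanh\frac{v+\delta}2-\tanh\frac v2$ has mean $m=\langle h(Z)\rangle>0$. Take any $\eta\in(0,m/2)$. Once $T$ is large enough, ergodicity and $Z_t/t\to0$ give, for all $t\ge T$,
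\begin{align*}
V_t&\ge Z_t+\int_T^th(Z_s)\,ds\ge m(t-T)-\eta t\\
&\ge\tfrac m2(t-T)-\eta T .
\end{align*}
Since $F(v)\le2\min(1,e^{-2v})$, we get
\[
\int_T^\infty F(V_t)\,dt\le\frac{4\eta T+2}m .
\]
This is $o(T)$, because $\eta$ is arbitrary. Letting $\delta\to0$ in Eq.~(\ref{ratios}) now yields $\beta=(1-r)/r=1+\kappa/2$.

We can now prove (I). Choose a sequence $\epsilon_n\to0$ along which Eq.~(\ref{alpha}) holds almost surely. Let $E$ be the set of curves that satisfy Eqs.~(\ref{alpha}) and (\ref{beta}) along this sequence. It is measurable, since $q$ is lower semicontinuous in $\gamma$, and it has probability $1$ for dipolar $\SLE_\kappa$. Brownian excursions to $+\infty$ are invariant under horizontal translation and under reflection in the midline. Hence $R$ exchanges the two limits. For $\kappa<4$,
\begin{equation}
\alpha-\beta=\frac{\kappa(\kappa-2)}{2(4-\kappa)},
\end{equation}
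while for $\kappa\ge4$ only $\beta$ is finite. So $E$ and $RE$ are disjoint whenever $\kappa\ne2$. A law satisfying Eq.~(\ref{rev}) gives these two sets equal probability, which is then at most $1/2$. This proves (I).

At $\kappa=2.32$ the exponents are $\alpha\approx2.38$ and $\beta=2.16$. Because they are properties of almost every sample, (I) also excludes every law that is absolutely continuous with respect to dipolar $\SLE_\kappa$. The conflict cannot be removed by reweighting the curves, by changing the density of $b$, or by adding to $\xi$ a drift that is square integrable in time. It is also easy to see how it could escape the tests of Ref.~\cite{BLM}. Those tests concern the initial part of the curve, its winding, and the law of $b$, none of which probes the geometry near the final point.

We turn to walls with two pinned ends, for which the natural candidate is chordal SLE. Take a piece of the lattice bounded by a simple cycle, and fix the spins on this cycle to values $\tau$ chosen independently of the couplings. For a proper arc $A$ of consecutive boundary sites, compare the ground states for $\tau$ and for $\tau$ reversed on $A$. This divides the sites into those where the two states agree and those where they differ.

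Every connected component of either set contains a boundary site. Otherwise it could be flipped in both states, with opposite energy changes. Since $A$ and the complementary arc are connected, both sets are connected. They are therefore separated by a single simple dual path joining the ends of $A$, which is the pinned wall. Fix an interior site $w$. Let $p(A)$ be the probability that $w$ lies on the same side of this wall as $A$, or equivalently that reversing $A$ reverses $s_w$.

\smallskip
\noindent(II) {\em For every sample size, every $w$, and every partition of the boundary into arcs $A_1,\dots,A_n$,}
\begin{equation}
p(A_1)+\dots+p(A_n)\ge1 .
\label{chain}
\end{equation}
{\em In a regular hexagon, the wall pinned at two adjacent corners does not converge to chordal $\SLE_\kappa$ for any $\kappa<4$.}
\smallskip

The proof uses gauge invariance \cite{toulouse}. Set $u_i=\tau_i$ on the boundary and $u_i=1$ inside. The map $s_i\to u_is_i$, $J_{ij}\to u_iu_jJ_{ij}$ turns $\tau$ into the all-plus BC. It preserves both the wall and the law of the couplings, so $p(A)$ does not depend on $\tau$. Now reverse $A_1,A_2,\dots,A_n$ one after another in a single sample. Step $k$ reverses $s_w$ with probability $p(A_k)$, because the BC before that step is independent of the couplings. After $n$ steps the whole boundary has been reversed, and so has the whole ground state. At least one step must therefore have reversed $s_w$, and the union bound gives Eq.~(\ref{chain}). This last step is the argument behind the chained Bell inequalities \cite{BC}.

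For chordal $\SLE_\kappa$ with $\kappa<8$, Schramm's formula \cite{schramm2} gives the probability of the same event in terms of the harmonic measure $\omega$ of $A$ seen from $w$:
\begin{equation}
f_\kappa(\omega)=\frac{\int_0^{\pi\omega}(\sin\phi)^{8/\kappa-2}\,d\phi}{\int_0^{\pi}(\sin\phi)^{8/\kappa-2}\,d\phi}.
\label{f}
\end{equation}
Such a curve almost surely misses $w$, so convergence of the wall would imply $p(A)\to f_\kappa(\omega)$. For $\kappa<4$, the function $f_\kappa$ is strictly convex on $[0,\frac12]$, with $f_\kappa(0)=0$ and $f_\kappa(\frac12)=\frac12$. Hence $f_\kappa(\omega)<\omega$ for $0<\omega<\frac12$.

In the hexagon, take $w$ at the center and let the $A_k$ be the six sides, each including one of its corners. Rotation symmetry and Eq.~(\ref{chain}) give $p(A_k)\ge\frac16$ at every size, whereas $f_\kappa(\frac16)<\frac16$. This proves (II).

The discrepancy is large. For $\omega<\frac12$ the value $f_\kappa(\omega)$ increases with $\kappa$, so for all $\kappa\le8/3$,
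\[
f_\kappa(\tfrac16)\le f_{8/3}(\tfrac16)=\sin^2\frac\pi{12}<0.067 .
\]
The hexagon is also not special. In any Jordan domain, choose $n\ge3$ arcs of equal harmonic measure. By Eq.~(\ref{chain}), the $n$ walls cannot all converge to $\SLE_\kappa$ with $\kappa<4$. More generally, if passage probabilities have a conformally invariant limit $f(\omega)$, then $f(1/n)\ge1/n$. A power law $f\sim\omega^a$ thus requires $a\le1$, while Eq.~(\ref{f}) has $a=8/\kappa-1$, close to $2.4$ at $\kappa=2.32$.

The LERW shows how far symmetry alone can go. Give the bonds of a uniform spanning tree magnitudes so large that they are always satisfied, and keep the signs independent and unbiased. This correlated disorder has every symmetry used above. On the cylinder, the floating wall is then the path joining the two ends in the dual tree. This path is a LERW \cite{wilson}, the basic lattice model of $\SLE_2$ \cite{LSW}. For fixed boundary spins, take the tree to be wired at the boundary. Then $s_w$ is determined by one boundary spin, $p(A)$ is the discrete harmonic measure, and Eq.~(\ref{chain}) is an equality. This is the linear passage law observed for the reflected LERW in Ref.~\cite{BLM}. The same law has been seen numerically for walls in a disordered solid-on-solid model \cite{SOS}.

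Several possibilities are not excluded by our proofs. Taken separately, (I) allows $\kappa=2$ and (II) allows $\kappa\ge4$. These values have dimensions $5/4$ and at least $3/2$, far from the measured $d_f=1.27319(9)$. That comparison is numerical, however, and it identifies the lattice exponent with the dimension of the limit. We also do not treat walls with exactly one constrained end, and we do not rule out conformal invariance on its own.

In particular, the floating wall could still be chordal $\SLE_\kappa$ once {\em both} of its ends are given, as such a law can satisfy Eq.~(\ref{rev}). It is tempting, though only heuristic, to weight the two ends with the usual boundary dimension $(6-\kappa)/2\kappa$, the dimension used in Ref.~\cite{amoruso}. The density of $b$ would then be proportional to $\cosh^{-(6-\kappa)/\kappa}(b/2)$. This has the dipolar form with the apparent parameter $4\kappa/(6-\kappa)$. For $\kappa=8(d_f-1)\approx2.19$ that parameter is about $2.3$, so the endpoint test of Ref.~\cite{BLM} would be passed by a curve that is not dipolar SLE.

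In conclusion, the floating domain wall of the 2D Ising spin glass does not converge to dipolar $\SLE_\kappa$ with $\kappa=2.32\pm0.08$, or with any $\kappa\ne2$. The combination of conformal invariance and the DMP that leads to dipolar SLE therefore fails unless $\kappa=2$. Walls with pinned ends are not described by chordal $\SLE_\kappa$ for any $\kappa<4$. No single $\kappa$ describes both. Any continuum theory of these walls must satisfy Eqs.~(\ref{rev}) and (\ref{chain}), which hold at every lattice size.

\end{document}
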